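\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pexp}{P_{\mathrm{exp}}^\perp}
\newcommand{\NE}{\mathrm{NE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unique equilibrium states at optimal scales]{Unique equilibrium states for flows and homeomorphisms at the optimal scales}
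\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga and Thompson proved that a flow has a unique equilibrium state when a non-uniform specification property holds at scale $\delta$, and expansivity and the Bowen property are controlled at a scale $\eps>40\delta$. We prove this for every $\eps>2\delta$. We need specification and the Bowen property only on the good orbit segments and only at scale $\delta$, and we need the pressure gap only for ordinary partition sums at scale $\eps$. Examples show that the constant $2$ and the other two scales are optimal. For homeomorphisms the result includes $\eps=2\delta$. When specification holds at all scales, we replace expansivity with a decay condition on the tail entropy, whose exponent is optimal for homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous flow $F=(f_t)_{t\in\RR}$ on a compact metric space $X$, and a continuous potential $\phi\colon X\to\RR$. An equilibrium state is an invariant probability measure $\nu$ whose free energy $h_\nu(f_1)+\int\phi\,d\nu$ equals the topological pressure $P(\phi)$. Bowen \cite{B74} for homeomorphisms, and Franco \cite{Fr} for flows, deduced existence and uniqueness of such a measure from expansivity, specification, and a bounded distortion condition now called the Bowen property.

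Climenhaga and Thompson \cite{CT} gave non-uniform versions of all three hypotheses. They split orbit segments into a prefix in $\PPP$, a good core in $\GGG$ and a suffix in $\SSS$, and require prefixes, suffixes and non-expansive measures to have less than full pressure. Their general result \cite[Theorem 2.9]{CT} works at two fixed scales. Specification is assumed at scale $\delta$ on a family of enlargements $\GGG^M$ of $\GGG$, while expansivity and the Bowen property are assumed at a scale $\eps>40\delta$. Fixed scales matter in applications such as \cite{CFT}, where specification is not known at small scales.

Pacifico, Yang and Yang \cite{PYY} showed that specification on the good core is enough, with a larger ratio between the scales. Their extension with Yao to locally maximal sets \cite{PYYY} takes $\eps\geq1000\delta$. In other directions, Pavlov \cite{Pa} allowed the gaps in the specification property to grow slowly with the length of the segments, and Wang and Wu \cite{WW} combined this with decompositions for a class of systems that includes entropy expansive flows.

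In this paper we find the optimal relation between the scales. The notation below is defined in \S\ref{sec:defs}. The quantity $\Pexp(\phi,\eps)$ is the supremum of the free energies of ergodic measures that are not almost expansive at scale $\eps$, and $P(\CCC,\phi,\eps)$ is the pressure of a collection $\CCC$ of orbit segments, computed with $\eps$-separated sets.

\begin{thma}\label{thm:A}
Let $F$ be a continuous flow on a compact metric space $X$, let $\phi\colon X\to\RR$ be continuous, and let $\eps>2\delta>0$. Assume that $\Pexp(\phi,\eps)<P(\phi)$, and that some $\DDD\subset X\times\RR^+$ has a decomposition $(\PPP,\GGG,\SSS)$ for which
\begin{enumerate}[label=\textup{\textbf{(\Roman*)}}]
\item\label{I} $\GGG$ has tail specification at scale $\delta$;
\item\label{II} $\phi$ has the Bowen property on $\GGG$ at scale $\delta$;
\item\label{III} $P(\DDD^c\cup[\PPP]\cup[\SSS],\phi,\eps)<P(\phi)$.
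\end{enumerate}
Then $\phi$ has exactly one equilibrium state.
\end{thma}

Apart from the constant, this weakens each of the three numbered hypotheses of \cite[Theorem 2.9]{CT}; see \S\ref{sec:results}. None of the scales can be improved by a constant factor.

\begin{thma}\label{thm:B}
Fix $\lambda\in(0,1)$. Any one of the following changes makes Theorem \ref{thm:A} false, both for flows and for homeomorphisms.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Replacing $\eps>2\delta$ with $\eps>2\lambda\delta$, even if $\phi=0$ and every orbit segment belongs to $\GGG$.
\item Assuming \ref{II} only at scale $\lambda\delta$, even if $\eps/\delta$ is arbitrarily large and every orbit segment belongs to $\GGG$.
\item Assuming \ref{III} only at scale $\eps/\lambda$.
\end{enumerate}
\end{thma}

It is suggested in \cite[\S2.6]{CT} that expansivity and the Bowen property both have to be controlled at a larger scale than specification. By Theorems \ref{thm:A} and \ref{thm:B}, this is true of the first and not of the second.

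The proof of Theorem \ref{thm:A} does not construct a Gibbs measure. Its main points are the following.
\begin{enumerate}
\item We use \emph{fractional} partition sums, in which a separated set is replaced by a measure giving mass at most $1$ to each set of small Bowen diameter. These sums are submultiplicative with no change of scale and no regularity of $\phi$. They are a weighted form of Shannon's fractional packing number \cite{Sh}; related weighted covers were used in dynamics by Feng and Huang \cite{FH}.
\item We apply the pressure gap only to typical points of an ergodic equilibrium state. This produces a set $Y$ of positive measure such that every segment from $Y$ to $Y$ extends, by a bounded amount, to an element of $\GGG$. The total partition sum of these segments over all lengths in $[2\ell,4\ell]$ is at least $\ell^{1-o(1)}$.
\item Given two ergodic equilibrium states, we glue such segments alternately. The glued orbit determines the switching times up to a bounded error, so one of the two totals must be bounded, which is a contradiction. Concatenating typical pieces of two equilibrium states to contradict a counting bound is an idea used by Pavlov \cite{Pa}.
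\end{enumerate}

The argument is quantitative, and it tolerates some entropy below the scale $\eps$. This gives uniqueness for systems with specification at all scales whose tail entropy may be positive at every scale (Theorems \ref{thm:tail} and \ref{thm:maps-tail}). For a homeomorphism with entropy $h$, gap size $\tau(\delta)$ and tail entropy $h^*(\eps)$, the measure of maximal entropy is unique if
\[
\liminf_{\delta\to0}h^*(2\delta)\,e^{b\tau(\delta)}=0
\]
for some $b>h$. It can fail to be unique when this holds for every $b<h$ (Theorem \ref{thm:maps-sharp}).

We leave two boundary cases undecided: $\eps=2\delta$ for flows, and $b=h$ in the last statement. For homeomorphisms, the case $\eps=2\delta$ is covered by Theorem \ref{thm:maps}.

\subsection*{Structure of the paper}
Definitions are in \S\ref{sec:defs}. In \S\ref{sec:typical} we study typical orbit segments of equilibrium states, and in \S\ref{sec:proof} we prove the results for flows. Homeomorphisms are treated in \S\ref{sec:maps}. The examples are constructed in \S\S\ref{sec:B}--\ref{sec:sharp}.

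\section{Definitions}\label{sec:defs}

We mostly follow the terminology of \cite{CT}. We write $f=f_1$ and $\RR^+=[0,\infty)$. Invariant measures are Borel probability measures.

\subsection{Partition sums and pressure}
For $t\geq0$ put
\[
d_t(x,y)=\sup_{0\leq s<t}d(f_sx,f_sy),\qquad \Phi(x,t)=\int_0^t\phi(f_sx)\,ds,
\]
with $d_0=0$, and let $\overline B_t(x,\eps)=\{y: d_t(x,y)\leq\eps\}$. A set is \emph{$(t,\eps)$-separated} if its distinct points are at $d_t$-distance greater than $\eps$. For $A\subset X$ let
\[
\Lambda(A,\eps,t)=\sup\Big\{\sum_{x\in E}e^{\Phi(x,t)}: E\subset A\text{ is $(t,\eps)$-separated}\Big\}.
\]
A pair $(x,t)\in X\times\RR^+$ represents the orbit segment of length $t$ starting at $x$. For $\CCC\subset X\times\RR^+$ put $\CCC_t=\{x:(x,t)\in\CCC\}$ and
\[
P(\CCC,\phi,\eps)=\limsup_{t\to\infty}\frac1t\log\Lambda(\CCC_t,\eps,t),\qquad
P(\CCC,\phi)=\sup_{\eps>0}P(\CCC,\phi,\eps).
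\]
The topological pressure is $P(\phi)=P(X\times\RR^+,\phi)$. By the variational principle, it is the supremum of $P_\nu(\phi):=h_\nu(f)+\int\phi\,d\nu$ over ergodic $F$-invariant measures $\nu$.

\subsection{Decompositions}
A \emph{decomposition} of $\DDD\subset X\times\RR^+$ is a triple of collections $\PPP,\GGG,\SSS\subset X\times\RR^+$, together with a choice for each $(x,t)\in\DDD$ of numbers $p,g,s\geq0$ with sum $t$ such that
\[
(x,p)\in\PPP,\qquad(f_px,g)\in\GGG,\qquad(f_{p+g}x,s)\in\SSS.
\]
The segments of $\DDD$ with $p,s\leq M$ form the collection $\GGG^M$. We write
\[
[\CCC]=\{(x,n)\in X\times\NN:(f_{-s}x,n+s+t)\in\CCC\text{ for some }s,t\in[0,1]\},
\]
and abbreviate $\OOO=\DDD^c\cup[\PPP]\cup[\SSS]$.

\subsection{Specification}
The collection $\GGG$ has \emph{tail specification at scale $\delta$ with constant $\tau\geq1$} if, whenever $(x_1,t_1),\dots,(x_k,t_k)\in\GGG$ and all $t_j\geq\tau$, there are $y\in X$ and times $0=u_1<\dots<u_k$ with
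\[
0\leq u_{j+1}-(u_j+t_j)\leq\tau\quad(j<k),\qquad d_{t_j}(f_{u_j}y,x_j)<\delta\quad(j\leq k).
\]
This is the tail (W)-specification of \cite{CT}, with one constant serving as both the gap size and the minimal length.

\subsection{The Bowen property}
The potential $\phi$ has the \emph{Bowen property on $\GGG$ at scale $\delta$}, with constant $K$, if $|\Phi(x,t)-\Phi(y,t)|\leq K$ whenever $(x,t)\in\GGG$ and $d_t(x,y)<\delta$. The same $K$ then works at all smaller scales.

\subsection{Almost expansivity and tail entropy}
Let
\[
\Gamma_\eps(x)=\{y:d(f_tx,f_ty)\leq\eps\text{ for all }t\in\RR\},
\]
and let $\NE(\eps)$ be the set of $x$ for which $\Gamma_\eps(x)$ lies in no arc $f_{[-s,s]}(x)$. An invariant measure $\nu$ is \emph{almost expansive at scale $\eps$} if $\nu(\NE(\eps))=0$. Put
\[
\Pexp(\phi,\eps)=\sup\{P_\nu(\phi):\nu\text{ ergodic},\ \nu(\NE(\eps))>0\}.
\]

Let $N(A,n,\rho)$ be the least number of open sets of $d_n$-diameter at most $\rho$ that cover $A$, and let $h(A)=\sup_{\rho>0}\limsup_n\frac1n\log N(A,n,\rho)$. Bowen's \emph{tail entropy} \cite{B72} is $h^*(\eps)=\sup_xh(\Gamma_\eps(x))$. Let $h^*(\nu,\eps)$ be the least $\eta\in[0,\infty]$ such that $h(\Gamma_\eps(x))\leq\eta$ for $\nu$-a.e.\ $x$. Only measures of large free energy matter to us, so we define
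\[
h^*_\phi(\eps)=\inf_{c<P(\phi)}\ \sup\{h^*(\nu,\eps):\nu\text{ ergodic},\ P_\nu(\phi)>c\}\ \leq\ h^*(\eps).
\]
This is non-decreasing in $\eps$, and it bounds $h^*(\nu,\eps)$ for every ergodic equilibrium state $\nu$. Compact orbit arcs have zero entropy, because $d(f_sx,x)\to0$ uniformly as $s\to0$. Hence
\begin{equation}\label{eq:exp-tail}
\Pexp(\phi,\eps)<P(\phi)\quad\Longrightarrow\quad h^*_\phi(\eps)=0.
\end{equation}

\subsection{Results for flows}\label{sec:results}
In \cite[Theorem 2.9]{CT} the Bowen property is assumed at scale $\eps$, which implies \ref{II}. The pressure of $\OOO$ is computed there with $\delta$-separated sets, and with $\Phi(x,t)$ replaced by its supremum over a Bowen ball of radius $\eps$. Both changes can only increase the pressure, so that hypothesis implies \ref{III}. Finally, specification is assumed there on every $\GGG^M$. Our proof accepts this in place of \ref{I} (Remark \ref{rmk:GM}), so it recovers that theorem in full.

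We also prove the following result, in which specification holds at all scales. Choose $\zeta(\delta)\in(0,1]$ so that $d(f_sx,x)\leq\delta/3$ for all $x\in X$ and $|s|\leq\zeta(\delta)$.

\begin{theorem}\label{thm:tail}
Let $F$ be a continuous flow on a compact metric space $X$, and let $\phi$ be continuous. Assume that some $\DDD$ has a decomposition for which
\begin{enumerate}[label=\textup{\textbf{(\Roman*$'$)}}]
\item\label{I'} $\GGG$ has tail specification at every scale $\delta>0$, with constant $\tau(\delta)$;
\item\label{II'} $\phi$ has the Bowen property on $\GGG$ at some scale;
\item\label{III'} $P(\OOO,\phi)<P(\phi)$.
\end{enumerate}
If there is a real number $b>P(\phi)-\min\phi$ such that
\begin{equation}\label{eq:tail-flow}
\liminf_{\delta\to0}h^*_\phi(3\delta)\,\zeta(\delta)^{-2}e^{b\tau(\delta)}=0,
\end{equation}
then $\phi$ has exactly one equilibrium state.
\end{theorem}

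Condition \eqref{eq:tail-flow} is automatic if $h^*_\phi$ vanishes at some scale. This is so under the expansivity hypothesis of \cite{CT}, and for entropy expansive flows, for which see \cite{WW}. The point of Theorem \ref{thm:tail} is that $h^*_\phi$ need not vanish at any scale.

\section{Weak expansivity and typical orbit segments}\label{sec:typical}

\subsection{Existence of equilibrium states}
We use the following form of a result of Bowen \cite{B72}, proved in \cite[Theorem 3.2]{CT}. If $\mu$ is ergodic for a homeomorphism $f$ of a compact metric space, and $\xi$ is a finite Borel partition of diameter less than $\eps$, then
\begin{equation}\label{eq:aee}
h_\mu(f)\leq h_\mu(f,\xi)+h^*(\mu,\eps).
\end{equation}
We apply this to the time-one map with the metric $d_1$, for which the sets $\Gamma_\eps(x)$ are those of the flow. Integrating over $f$-ergodic components extends \eqref{eq:aee} to all $F$-invariant measures.

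\begin{lemma}\label{lem:exist}
If $\inf_{\eps>0}h^*_\phi(\eps)=0$, then $P(\phi)<\infty$ and an equilibrium state exists.
\end{lemma}

\begin{proof}
Take ergodic measures $\nu_k$ with $P_{\nu_k}(\phi)\to P(\phi)$ and $\nu_k\to\nu$. Given $\eps>0$, choose a finite partition $\xi$ of $d_1$-diameter less than $\eps$ whose boundary is $\nu$-null. The entropy of $\xi$ is upper semicontinuous at $\nu$, so \eqref{eq:aee} gives
\[
P(\phi)\leq h_\nu(f,\xi)+\int\phi\,d\nu+h^*_\phi(\eps).
\]
The right side is finite for small $\eps$. Letting $\eps\to0$ gives $P(\phi)\leq P_\nu(\phi)$.
\end{proof}

The lemma applies under the hypotheses of Theorems \ref{thm:A} and \ref{thm:tail}. Almost every ergodic component of an equilibrium state is an equilibrium state, so it remains to exclude two distinct ergodic ones. Adding a constant to $\phi$ affects neither hypotheses nor conclusions. \emph{For the rest of \S\ref{sec:typical} and in \S\ref{sec:proof} we assume $P(\phi)=0$.}

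\subsection{Measures of sets and partition sums}
Let $\nu$ be ergodic for $F$. Since $\nu$ is extremal, almost every $f$-ergodic component $\mu$ of $\nu$ satisfies $\nu=\int_0^1(f_s)_*\mu\,ds$. We fix one such $\mu$ and call it the \emph{component} of $\nu$. Then $h_\mu(f)=h_\nu(f)$ and $\int\Phi(x,1)\,d\mu=\int\phi\,d\nu$. Moreover, every $F$-invariant set of full $\nu$-measure has full $\mu$-measure. The function $x\mapsto h(\Gamma_\eps(x))$ is $F$-invariant, so it is at most $h^*(\nu,\eps)$ at $\mu$-a.e.\ point.

The next lemma is a version of Bowen's covering argument \cite[Proposition 2.2]{B72}; compare \cite[\S8]{CT}.

\begin{lemma}\label{lem:cover}
Let $\eta=h^*(\nu,\eps)$ and $\beta,\rho>0$. For $\mu$-a.e.\ $x$ and all sufficiently large $n$, both $z=x$ and $z=f_{-n}x$ satisfy
\[
N(\overline B_n(z,\eps),n,\rho)\leq e^{n(\eta+\beta)}.
\]
\end{lemma}

\begin{proof}
For $R\in\NN$ put $\Gamma^R(x)=\{y:d(f_sx,f_sy)\leq\eps\text{ for }|s|\leq R\}$. Let $U_R$ be the set of $x$ for which some integer $m(x)\in[1,R]$ satisfies
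\[
N(\Gamma^R(x),m(x),\rho)\leq e^{m(x)(\eta+\beta/2)}.
\]
The sets $U_R$ increase with $R$. By compactness they are open, and their union contains every $x$ with $h(\Gamma_\eps(x))\leq\eta$. Put $q=N(X,1,\rho)$, and fix $R$ with $\mu(X\setminus U_R)\log q<\beta/2$.

Given $z$ and $n$, cut $[0,n)$ into intervals from left to right. At position $j$, use an interval of length $m(f_jz)$ if $R\leq j<n-R$ and $f_jz\in U_R$. Otherwise use an interval of length $1$. In the first case $f_j\overline B_n(z,\eps)\subset\Gamma^R(f_jz)$, and we use the cover from the definition of $U_R$. In the second case we use a cover of $X$ by $q$ sets. Pulling these covers back and intersecting them gives
\[
N(\overline B_n(z,\eps),n,\rho)\leq e^{n(\eta+\beta/2)}\,q^{\,2R+\#\{0\leq j<n\,:\,f_jz\notin U_R\}}.
\]
Now apply the ergodic theorem to $f$ and to $f^{-1}$.
\end{proof}

We write $\mu^*$ for outer measure, since the collections in a decomposition need not be measurable.

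\begin{lemma}\label{lem:Z}
Let $\nu$ be an ergodic equilibrium state with component $\mu$, let $\eps,\beta>0$, and put $\eta=h^*(\nu,\eps)$. There is a Borel set $Z$ with $\mu(Z)>3/4$ such that, for all sufficiently large $n$ and all $A\subset Z\cup f_{-n}Z$,
\[
\mu^*(A)\leq e^{n(\eta+\beta)}\Lambda(A,\eps,n).
\]
\end{lemma}

\begin{proof}
Put $h=h_\mu(f)$, so that $\int\Phi(x,1)\,d\mu=-h$. The Brin--Katok theorem \cite{BK} states that
\[
\lim_{\rho\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(\overline B_n(x,\rho))=h\quad\text{for $\mu$-a.e.\ }x.
\]
Applied to $f^{-1}$, it gives the same formula with $\overline B_n(f_{-n}x,\rho)$. Choose $\rho$ so that both lower limits exceed $h-\beta/3$ on a set of measure greater than $3/4$. By Lemma \ref{lem:cover} and the ergodic theorem, there are $n_0$ and a Borel set $Z$ with $\mu(Z)>3/4$ such that, for $n\geq n_0$ and $z\in Z\cup f_{-n}Z$,
\begin{gather*}
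\mu(\overline B_n(z,\rho))\leq e^{-n(h-\beta/3)},\qquad \Phi(z,n)\geq-n(h+\beta/3),\\
N(\overline B_n(z,\eps),n,\rho)\leq e^{n(\eta+\beta/3)}.
\end{gather*}
Let $E$ be a maximal $(n,\eps)$-separated subset of $A$. The balls $\overline B_n(z,\eps)$ with $z\in E$ cover $A$. Hence $A$ is covered by at most $\#E\cdot e^{n(\eta+\beta/3)}$ balls $\overline B_n(z',\rho)$ with $z'\in A$, and
\[
\mu^*(A)\leq\#E\cdot e^{n(\eta-h+2\beta/3)}\leq e^{n(\eta+\beta)}\sum_{z\in E}e^{\Phi(z,n)}.\qedhere
\]
\end{proof}

\subsection{Typical segments extend to good segments}
The following lemma is our only use of the pressure gap.

\begin{lemma}\label{lem:Y}
Let $\nu$ be an ergodic equilibrium state with component $\mu$. Suppose that $P(\OOO,\phi,\eps_0)+h^*(\nu,\eps_0)<0$ for some $\eps_0>0$. Then there are $M\in\NN$ and a Borel set $Y$ with $\mu(Y)>0$ such that, for every $n\in\NN$ and $x\in Y\cap f_{-n}Y$,
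\begin{equation}\label{eq:extend}
(f_{-r}x,\,r+n+r')\in\GGG\quad\text{for some }r,r'\in[0,M].
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Z} at scale $\eps_0$ with $\beta$ small. It shows that $\OOO_n\cap(Z\cup f_{-n}Z)$ lies in a Borel set $A_n$ whose measure decays exponentially in $n$. For large $M$ the set
\[
Y'=Z\setminus\bigcup_{n\geq M}(A_n\cup f_nA_n)
\]
therefore has measure greater than $1/2$. No segment in $\OOO$ of integer length at least $M$ starts or ends at a point of $Y'$. The set $Y=f_MY'\cap f_{-M}Y'$ has positive measure.

If $x\in Y\cap f_{-n}Y$, then the segment $(f_{-M}x,n+2M)$ starts and ends in $Y'$. So it belongs to $\DDD$; let $p,g,s$ be the lengths in its decomposition. If $p\geq M$, then its initial piece of length $\lfloor p\rfloor$ lies in $[\PPP]$, which is impossible. If $s\geq M$, then its final piece of length $\lfloor s\rfloor$ lies in $[\SSS]$, which is also impossible. Thus \eqref{eq:extend} holds with $r=M-p$ and $r'=M-s$.
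\end{proof}

\begin{remark}\label{rmk:GM}
The proof shows that \eqref{eq:extend} also holds with $\GGG^M$ in place of $\GGG$, taking $r=r'=M$. The Bowen property passes from $\GGG$ to $\GGG^M$ with constant $K+4M\|\phi\|$. From here on the decomposition is used only through \eqref{eq:extend}. So \ref{I} may be replaced by tail specification at scale $\delta$ on each $\GGG^M$.
\end{remark}

\subsection{Overlaps between segments of different measures}
Call two ergodic measures $\nu_0,\nu_1$ \emph{$\gamma$-apart} if, for $\nu_0$-a.e.\ $x$, the set $\Gamma_\gamma(x)$ contains no generic point of $\nu_1$. Distinct ergodic measures are $\gamma$-apart in each of the following cases.
\begin{itemize}
\item The measure $\nu_0$ is almost expansive at scale $\gamma$. Indeed, the orbit of a $\nu_0$-generic point consists of $\nu_0$-generic points.
\item The scale $\gamma$ is small enough. To see this, use uniform continuity of a continuous function whose integrals against $\nu_0$ and $\nu_1$ differ.
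\end{itemize}

\begin{lemma}\label{lem:overlap}
Let $\nu_0,\nu_1$ be $\gamma$-apart, with components $\mu_0,\mu_1$, and let $Y_0,Y_1$ be Borel sets with $\mu_i(Y_i)>0$. After replacing each $Y_i$ by a subset of positive $\mu_i$-measure, there is $D\geq1$ with the following property. Let $x_i\in Y_i\cap f_{-n_i}Y_i$ and $I_i=[u_i,u_i+n_i)$ for $i=0,1$, where $\frac12\leq n_0/n_1\leq2$. If
\[
d(f_{t-u_0}x_0,f_{t-u_1}x_1)\leq\gamma\quad\text{for all }t\in I_0\cap I_1,
\]
then $I_0\cap I_1$ has length at most $D$.
\end{lemma}

\begin{proof}
Choose compact sets $Q_i$ with $\nu_i(Q_i)>7/8$ such that $\Gamma_\gamma(x)\cap Q_1=\emptyset$ for all $x\in Q_0$. By compactness there is $R\in\NN$ such that each pair $(x,y)\in Q_0\times Q_1$ has $d(f_sx,f_sy)>\gamma$ for some $|s|\leq R$.

The points whose forward and backward orbits both visit $Q_i$ with frequency $\nu_i(Q_i)$ form an $F$-invariant set of full $\nu_i$-measure, hence of full $\mu_i$-measure. So we can enlarge $R$ and shrink $Y_i$ to arrange the following. For all $x\in Y_i$ and $t\geq0$, the orbit of $x$ spends time at most $t/8+R$ outside $Q_i$ during each of $[0,t)$ and $[-t,0)$.

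Let $I=I_0\cap I_1$ have length $L>0$. We claim that the set of $t\in I$ with $f_{t-u_i}x_i\notin Q_i$ has measure at most $L/4+R$. If $I$ shares an endpoint with $I_i$, this holds because $x_i$ and $f_{n_i}x_i$ lie in $Y_i$. Otherwise $I=I_{1-i}$, so $n_i\leq2L$, and the bound $n_i/8+R$ for all of $I_i$ suffices.

Whenever $[t-R,t+R]\subset I$, the choice of $R$ forces $f_{t-u_i}x_i\notin Q_i$ for at least one $i$. Hence $L-2R\leq L/2+2R$, and we may take $D=8R$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:tail}}\label{sec:proof}

\subsection{Fractional partition sums}
Fix a scale $\eps>0$. An \emph{$n$-packing} of $A\subset X$ is a finitely supported non-negative measure $m$ on $A$ such that $m(B)\leq1$ for every set $B$ of $d_n$-diameter at most $\eps$. Define
\[
\Theta(A,n)=\sup\Big\{\sum_xm(x)e^{\Phi(x,n)}:m\text{ is an $n$-packing of }A\Big\}.
\]
This is finite by compactness, and monotone in $A$. Counting measure on an $(n,\eps)$-separated set is an $n$-packing, so $\Lambda(A,\eps,n)\leq\Theta(A,n)$.

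\begin{lemma}\label{lem:submult}
For all $A,A'\subset X$ and $n,n'\geq0$,
\[
\Theta(A\cap f_{-n}A',n+n')\leq\Theta(A,n)\,\Theta(A',n').
\]
\end{lemma}

\begin{proof}
We may assume $A'\neq\emptyset$. Let $m$ be an $(n+n')$-packing of $A\cap f_{-n}A'$, and put
\[
m'(x)=m(x)e^{\Phi(f_nx,n')}/\Theta(A',n').
\]
Suppose $B$ has $d_n$-diameter at most $\eps$. If $B'$ has $d_{n'}$-diameter at most $\eps$, then $B\cap f_{-n}B'$ has $d_{n+n'}$-diameter at most $\eps$. So $(f_n)_*(m|_B)$ is an $n'$-packing of $A'$, which gives $m'(B)\leq1$. Thus $m'$ is an $n$-packing of $A$, and
\[
\sum_xm(x)e^{\Phi(x,n+n')}=\Theta(A',n')\sum_xm'(x)e^{\Phi(x,n)}\leq\Theta(A',n')\,\Theta(A,n).\qedhere
\]
\end{proof}

For $Y\subset X$ and $n,\ell\in\NN$ we write
\[
a_n(Y)=\Theta(Y\cap f_{-n}Y,n),\qquad S_\ell(Y)=\sum_{n=2\ell}^{4\ell}a_n(Y).
\]

\subsection{Lower bounds}
A typical long orbit can be cut at its visits to $Y$ in many ways. Applying Lemma \ref{lem:submult} to all of these cuttings shows that $S_\ell(Y)$ is large.

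\begin{proposition}\label{prop:lower}
Let $\nu$ be an ergodic equilibrium state with component $\mu$, let $Y$ be a Borel set with $c:=\mu(Y)>0$, and let $0<\alpha<1/2$. There is $\ell_0=\ell_0(\mu,Y,\alpha)$, independent of $\eps$, with the following property. If $\ell\geq\ell_0$, $C\geq1$, and $a_n(Y)\leq C$ for all $n\geq2\ell$, then
\[
\max\{1,S_\ell(Y)\}\geq\frac c4\,\ell^{1-2\alpha}\,C^{-\alpha}\,e^{-3\ell h^*(\nu,\eps)}.
\]
\end{proposition}

\begin{proof}
Consider the windows $W_j=\ZZ\cap[3j\ell,3j\ell+\ell)$. Call $W_j$ \emph{rich} for $x$ if $f_tx\in Y$ for at least $c\ell/2$ values $t\in W_j$, and \emph{poor} otherwise. The $\mu$-probability $\pi_\ell$ that $W_j$ is poor does not depend on $j$, and $\pi_\ell\to0$ by the ergodic theorem. Choose $\ell_0$ so that $c\ell/2\geq1$ and $(2+2/\alpha)\pi_\ell\leq1/2$ for all $\ell\geq\ell_0$.

Fix $\ell\geq\ell_0$ and $\beta>0$, and take $\eta$ and $Z$ from Lemma \ref{lem:Z}. Let $k$ be large and put $T=(3k+1)\ell$. By Markov's inequality, with probability at least $1/2$ both $W_0$ and $W_k$ are rich and at most $\alpha k$ of $W_0,\dots,W_k$ are poor. This event meets $Z$ in measure greater than $1/4$, and on it there are at most $2^{k-1}$ possibilities for the set of rich windows. So there are indices
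\[
0=j_0<j_1<\dots<j_r=k,\qquad r\geq(1-\alpha)k,
\]
and a subset of $Z$ of measure greater than $2^{-k-1}$ on which all the windows $W_{j_i}$ are rich. By Lemma \ref{lem:Z}, this subset contains a $(T,\eps)$-separated set $E$ with
\begin{equation}\label{eq:E}
\sum_{x\in E}e^{\Phi(x,T)}\geq2^{-k-1}e^{-T(\eta+\beta)}.
\end{equation}

For $\mathbf t=(t_0,\dots,t_r)\in\prod_iW_{j_i}$, let $E(\mathbf t)$ be the set of $x\in E$ with $f_{t_i}x\in Y$ for all $i$. Each $x\in E$ lies in at least $(c\ell/2)^{(1-\alpha)k}$ of these sets. Put $H=\max_{0\leq n\leq\ell}\Theta(X,n)$. Repeated use of Lemma \ref{lem:submult} gives
\[
\sum_{x\in E(\mathbf t)}e^{\Phi(x,T)}\leq\Theta(E(\mathbf t),T)\leq H^2\prod_{i=1}^ra_{t_i-t_{i-1}}(Y).
\]
Sum this over $t_r,t_{r-1},\dots,t_0$ in that order. If $j_i=j_{i-1}+1$, then $t_i-t_{i-1}\in[2\ell,4\ell]$, and the sum over $t_i$ contributes at most $S_\ell(Y)$. There are at most $\alpha k$ other indices $i\geq1$, and each contributes at most $C\ell$. Together with \eqref{eq:E}, this yields
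\[
(c\ell/2)^{(1-\alpha)k}\,2^{-k-1}e^{-T(\eta+\beta)}\leq\ell H^2\max\{1,S_\ell(Y)\}^k(C\ell)^{\alpha k}.
\]
Take $k$th roots, let $k\to\infty$ and then $\beta\to0$, and use $(c/2)^{1-\alpha}\geq c/2$.
\end{proof}

\subsection{Upper bounds}\label{sec:upper}
Let $\nu_0,\nu_1$ be ergodic equilibrium states that are $\gamma$-apart and satisfy the hypothesis of Lemma \ref{lem:Y}. Apply that lemma to each of them, let $M$ be the larger of the two constants, and then apply Lemma \ref{lem:overlap}. This fixes $Y_0,Y_1,M$ and $D$.

Now let $2\delta<\eps\leq\gamma$. Suppose that \ref{I} and \ref{II} hold at scale $\delta$, with constants $\tau$ and $K$. Put $\theta=(\eps-2\delta)/3$, and choose $\zeta\in(0,1]$ so that $d(f_sx,x)\leq\theta$ for all $x$ and all $|s|\leq\zeta$. Let $\kappa=-\min\phi$, which is non-negative because $P(\phi)=0$. Set
\[
\tau'=\tau+2M,\qquad D'=D+2\tau',\qquad C=\Big(\frac{\tau'}\zeta+3\Big)e^{K+4M\|\phi\|+\kappa\tau'}.
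\]

\begin{proposition}\label{prop:upper}
With the fractional sums taken at scale $\eps$, we have
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_n(Y_i)\leq C$ for $i=0,1$ and all $n\geq\tau$;
\item $S_\ell(Y_0)\,S_\ell(Y_1)\leq(5D'C)^2$ whenever $2\ell\geq D'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the two parts together. For (i), let $\NNN=\{n\}$ and $i(j)=i$ for all $j$. For (ii), let $\NNN=\{2\ell,\dots,4\ell\}$ and $i(j)=j\bmod2$. For each $n\in\NNN$ and each $i$, fix an $n$-packing $m^i_n$ of $Y_i\cap f_{-n}Y_i$.

Let $k$ be even. A \emph{word} is a sequence $w=((x_j,n_j))_{j=1}^k$ with $n_j\in\NNN$ and $x_j$ in the support of $m^{i(j)}_{n_j}$. Put
\[
m(w)=\prod_jm^{i(j)}_{n_j}(x_j),\qquad\Phi(w)=\sum_j\Phi(x_j,n_j).
\]

\emph{Step 1: assigning an orbit to each word.}
For $T\in\NN$, build a $(T,\theta)$-separated set $E_T$ one point at a time. Among the points at $d_T$-distance greater than $\theta$ from all those already chosen, take one at which $\Phi(\cdot,T)$ is within $1$ of its supremum over these points. The process stops by compactness. Given $y\in X$, the first chosen point $z$ with $d_T(y,z)\leq\theta$ satisfies $\Phi(z,T)\geq\Phi(y,T)-1$.

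Given a word $w$, extend each $(x_j,n_j)$ to an element of $\GGG$ by \eqref{eq:extend}, and apply specification to the extensions. After shifting the origin of time, we obtain a point $y$ and intervals $I_j=[u_j,v_j)$ of length $n_j$ such that
\begin{equation}\label{eq:gaps}
u_1=0,\qquad0\leq u_{j+1}-v_j\leq\tau',\qquad d_{n_j}(f_{u_j}y,x_j)<\delta.
\end{equation}
The Bowen property for the extensions gives
\[
\Phi(f_{u_j}y,n_j)\geq\Phi(x_j,n_j)-K-4M\|\phi\|.
\]
Let $T=\lceil v_k\rceil$, so that $T\leq k(\max\NNN+\tau')$, and let $z\in E_T$ be the point associated with $y$ above. The part of $[0,T)$ outside the $I_j$ has length at most $k\tau'$, and $\phi\geq-\kappa$. Therefore
\begin{gather}
\Phi(w)\leq\Phi(z,T)+1+k(K+4M\|\phi\|+\kappa\tau'),\label{eq:weight}\\
d(f_tz,f_{t-u_j}x_j)\leq\delta+\theta\quad\text{for all }t\in I_j.\label{eq:shadow}
\end{gather}
We call $(T,z)$ the \emph{label} of $w$. In the next two steps, $w$ and $w'$ are words with the same label, and $x_j',n_j',u_j',v_j',I_j'$ are the data of $w'$.

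\emph{Step 2: the words with a given label and given lengths $(n_j)$ have total $m$-mass at most $(\tau'/\zeta+3)^k$.}
Classify these words by the sequence $(\lfloor u_j/\zeta\rfloor)_j$, as in \cite[\S4.2]{CT}. By \eqref{eq:gaps}, each term leaves at most $\tau'/\zeta+3$ possibilities for the next. If $w,w'$ are in the same class, then $|u_j-u_j'|<\zeta$, and \eqref{eq:shadow} gives
\begin{equation}\label{eq:close1}
d_{n_j}(x_j,x_j')\leq2(\delta+\theta)+d_{n_j}(f_{u_j}z,f_{u_j'}z)\leq2\delta+3\theta=\eps.
\end{equation}
So within one class, $x_j$ ranges over a set of $d_{n_j}$-diameter at most $\eps$. By the definition of a packing, each class has mass at most $1$.

\emph{Step 3: in case \textup{(ii)}, at most $(5D')^k$ sequences $(n_j)$ occur with a given label.}
For $j<k$ and $t\in I_j\cap I'_{j+1}$, \eqref{eq:shadow} gives
\begin{equation}\label{eq:close2}
d(f_{t-u_j}x_j,f_{t-u'_{j+1}}x'_{j+1})\leq2(\delta+\theta)\leq\eps\leq\gamma.
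\end{equation}
Since $i(j)\neq i(j+1)$, Lemma \ref{lem:overlap} shows that $I_j\cap I'_{j+1}$ has length at most $D$. The same holds with $w$ and $w'$ exchanged.

We show by induction that $|u_j-u_j'|\leq D'$ and $|v_j-v_j'|\leq D'$ for all $j$. We have $u_1=u_1'$. Suppose that $j<k$ and $|u_j-u_j'|\leq D'$. By symmetry assume $v_j\geq v_j'$. Since $u'_{j+1}\geq u_j'+2\ell\geq u_j$, the length of $I_j\cap I'_{j+1}$ is at least $\min\{v_j-u'_{j+1},2\ell\}$. As $2\ell>D$, this forces $v_j-u'_{j+1}\leq D$. By \eqref{eq:gaps},
\[
0\leq v_j-v_j'\leq D+\tau',\qquad|u_{j+1}-u'_{j+1}|\leq D+2\tau'=D'.
\]
Finally, $|v_k-v_k'|\leq1$ because the two words have the same $T$. It follows that $|n_j-n_j'|\leq2D'$ for all $j$, which leaves at most $4D'+1\leq5D'$ values for each $n_j$.

\emph{Step 4: summing over labels.}
Let $L=1$ in case (i) and $L=5D'$ in case (ii). Steps 2 and 3, together with \eqref{eq:weight}, give
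\begin{align*}
\prod_{j=1}^k\ \sum_{n\in\NNN}\sum_xm^{i(j)}_n(x)e^{\Phi(x,n)}&=\sum_wm(w)e^{\Phi(w)}\\
&\leq e\,(LC)^k\sum_{T\leq k(\max\NNN+\tau')}\Lambda(X,\theta,T).
\end{align*}
The last sum is at most $e^{o(k)}$, because $P(X\times\RR^+,\phi,\theta)\leq P(\phi)=0$. Take $k$th roots, let $k\to\infty$, and then take the supremum over the packings.
\end{proof}

\subsection{Uniqueness}
We now compare the upper and lower bounds.

\begin{corollary}\label{cor:key}
In the setting of \S\ref{sec:upper}, let $0<\alpha\leq1/5$. There is a constant $C_0$, depending only on $\alpha,\phi,K,M,D$ and the pairs $(\mu_i,Y_i)$, such that every integer $\ell\geq C_0\tau$ satisfies
\begin{equation}\label{eq:key}
\ell^{1-2\alpha}e^{-3\ell h^*_\phi(\eps)}\leq C_0\,\tau^3\big(\zeta^{-1}e^{\kappa\tau}\big)^{1+\alpha}.
\end{equation}
\end{corollary}

\begin{proof}
Recall that $\tau\geq1$. If $C_0$ is large, then $2\ell\geq D'$, and $\ell$ exceeds both thresholds $\ell_0(\mu_i,Y_i,\alpha)$. By Proposition \ref{prop:upper}(ii), some $i$ has $\max\{1,S_\ell(Y_i)\}\leq5D'C$. By Proposition \ref{prop:upper}(i), we can apply Proposition \ref{prop:lower} to $Y_i$. This gives
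\[
\tfrac14\mu_i(Y_i)\,\ell^{1-2\alpha}e^{-3\ell h^*_\phi(\eps)}\leq5D'C^{1+\alpha}.
\]
The ratios $D'/\tau$ and $C/(\tau\zeta^{-1}e^{\kappa\tau})$ are bounded in terms of $\phi,K,M,D$, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:exp-tail} we have $h^*_\phi(\eps)=0$, and Lemma \ref{lem:exist} gives existence. Suppose that $\nu_0\neq\nu_1$ are ergodic equilibrium states. They are almost expansive at scale $\eps$, hence $\eps$-apart. By \ref{III}, Lemma \ref{lem:Y} applies with $\eps_0=\eps$. So Corollary \ref{cor:key} applies with $\gamma=\eps$ and $\alpha=1/5$. It says that $\ell^{3/5}$ stays bounded as $\ell\to\infty$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Since $b>\kappa\geq0$, condition \eqref{eq:tail-flow} implies that $h^*_\phi(\eps)\to0$ as $\eps\to0$. This gives existence. With \ref{III'}, it also shows that Lemma \ref{lem:Y} applies for small $\eps_0$. Suppose that $\nu_0\neq\nu_1$ are ergodic equilibrium states. They are $\gamma$-apart for some $\gamma>0$, and we fix $Y_0,Y_1,M,D$ as in \S\ref{sec:upper}.

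Choose $\alpha\in(0,1/5]$ with $(1+\alpha)\kappa<(1-2\alpha)b$. For every small $\delta$, Corollary \ref{cor:key} applies with $\eps=3\delta$, $\tau=\tau(\delta)$ and $\zeta=\zeta(\delta)$, and $C_0$ does not depend on $\delta$. Put $V=\zeta(\delta)^{-2}e^{b\tau(\delta)}\geq1$. Since also $1+\alpha\leq2(1-2\alpha)$, there is $C_1\geq1$, independent of $\delta$, such that
\[
\ell^{1-2\alpha}e^{-3\ell h^*_\phi(\eps)}\leq C_1V^{1-2\alpha}\quad\text{for all integers }\ell\geq C_1V.
\]
Given $L\geq C_1$, use \eqref{eq:tail-flow} to find a small $\delta$ with $h^*_\phi(\eps)V\leq1/L$, and take $\ell=\lceil LV\rceil\leq2LV$. We get $L^{1-2\alpha}e^{-6}\leq C_1$, which is false for large $L$.
\end{proof}

\section{Uniqueness for homeomorphisms}\label{sec:maps}

\subsection{Definitions and results}
Let $f$ be a homeomorphism of a compact metric space $X$, and let $\phi$ be continuous. We use the definitions of \S\ref{sec:defs} with $f_t=f^t$ and with all times restricted to integers. Thus $d_n(x,y)=\max_{0\leq j<n}d(f^jx,f^jy)$ and $\Phi(x,n)=\sum_{0\leq j<n}\phi(f^jx)$. There are two changes: now $\NE(\eps)=\{x:\Gamma_\eps(x)\neq\{x\}\}$, and $[\CCC]=\CCC$, so that $\OOO=\DDD^c\cup\PPP\cup\SSS$.

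\begin{theorem}\label{thm:maps}
Let $\eps\geq2\delta>0$. If $\Pexp(\phi,\eps)<P(\phi)$ and some $\DDD\subset X\times\NN$ has a decomposition satisfying \ref{I}--\ref{III}, then $\phi$ has exactly one equilibrium state.
\end{theorem}

By Theorem \ref{thm:B}(a), this statement holds for a given ratio $\eps/\delta$ if and only if the ratio is at least $2$.

\begin{theorem}\label{thm:maps-tail}
Suppose that some $\DDD\subset X\times\NN$ has a decomposition satisfying \ref{I'}--\ref{III'}. If there is a real number $b>P(\phi)-\min\phi$ such that
\[
\liminf_{\delta\to0}h^*_\phi(2\delta)\,e^{b\tau(\delta)}=0,
\]
then $\phi$ has exactly one equilibrium state.
\end{theorem}

The threshold for $b$ cannot be lowered, even when $\phi=0$.

\begin{theorem}\label{thm:maps-sharp}
There is a homeomorphism of a compact metric space $X$, with topological entropy $h\in(0,\infty)$ and more than one measure of maximal entropy, such that $X\times\NN$ has tail specification at every scale $\delta$ with constants $\tau(\delta)$ satisfying
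\[
\liminf_{\delta\to0}h^*(2\delta)\,e^{b\tau(\delta)}=0\quad\text{for every }b<h.
\]
\end{theorem}

Theorem \ref{thm:maps-sharp} is proved in \S\ref{sec:sharp}.

\subsection{Proof of Theorems \ref{thm:maps} and \ref{thm:maps-tail}}
The arguments of \S\ref{sec:typical}, Lemma \ref{lem:submult} and Proposition \ref{prop:lower} apply as written. We take $\mu=\nu$, and measure sets of times by their cardinality.

We claim that Proposition \ref{prop:upper} holds whenever $2\delta\leq\eps\leq\gamma$, with $\zeta=1$. The only change is that we choose $\theta$ after the packings. The points $f^tx$, with $x$ in the support of some $m^i_n$ and $0\leq t<n$, form a finite set. Take $\theta>0$ so small that no distance between two points of this set lies in $(\eps,\eps+2\theta]$.

The value of $\theta$ mattered only in \eqref{eq:close1} and \eqref{eq:close2}. In Step 2, words in the same class now have $u_j=u_j'$. So both estimates bound distances between points of our finite set by $2\delta+2\theta\leq\eps+2\theta$. These distances are therefore at most $\eps$, as required. The constants $C$ and $D'$ do not involve $\theta$, and the claim follows.

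Thus Corollary \ref{cor:key} holds for $2\delta\leq\eps\leq\gamma$ with $\zeta=1$. The proof of Theorem \ref{thm:A} now gives Theorem \ref{thm:maps}. The proof of Theorem \ref{thm:tail}, with $\eps=2\delta$ and $V=e^{b\tau(\delta)}$, gives Theorem \ref{thm:maps-tail}.\qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We build a subshift in which any words can be glued, at the cost of erasing about $\log_2n$ symbols from a word of length $n$. This cost is high enough to allow two equilibrium states. The erased positions are chosen so that typical points are still expansive.

\subsection{A family of subshifts}
Let $q\in\{1,8\}$. The alphabet consists of a marker $\#$ and the triples in
\[
\{+,-\}\times\{0,1\}\times\{1,\dots,q,*\}.
\]
We call the entries of a triple its \emph{sign}, \emph{control} and \emph{data}.

Given a control word $c_0\cdots c_{n-1}$ and $k\geq0$ with $2^{k+2}\leq n$, let $j_k$ be the first $j\in[2^k,2^{k+1})$ that minimizes $c_j\cdots c_{j+2^k-1}$ in the lexicographic order $\preceq$. A \emph{block} is a word of triples, possibly empty, which has constant sign and has data $*$ exactly at the positions $j_k$ determined by its control word. Blocks of length at most $3$ have no stars. For $r\geq1$, blocks with length in $[2^{r+1},2^{r+2})$ have $r$ stars. A subword of a block, of length $n$, has at most $\log_2n+3$ stars.

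Let $X$ be the closure of the set of bi-infinite concatenations of words $\#w$ with $w$ a block, and let $f$ be the shift. Put $\phi(x)=\log(q/8)$ if $x_0$ is $\#$ or has data $*$, and $\phi(x)=0$ otherwise. Note that $\phi=0$ when $q=8$.

Take $\Delta=2$ if $q=8$, and any $\Delta\geq2$ if $q=1$. For distinct symbols $a,a'$, put $\varrho(a,a')=1$ if they are triples with the same sign and control and one of them has data $*$. Put $\varrho(a,a')=\Delta$ otherwise. This defines a metric: for $q=8$ its non-zero values are $1$ and $2$, and for $q=1$ it is an ultrametric. Give $X$ the metric
\[
d(x,y)=\sup_{i\in\ZZ}\Delta^{-|i|}\varrho(x_i,y_i).
\]
Then $d(x,y)\leq1$ if $\varrho(x_0,y_0)\leq1$, and $d(x,y)=\Delta$ otherwise. Also, $d(x,y)<1$ implies $x_0=y_0$, so $\phi$ has the Bowen property on $X\times\NN$ at scale $1$.

\begin{lemma}\label{lem:ex-spec}
The collection $X\times\NN$ has tail specification at every scale $\delta>1$, with constant $1$.
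\end{lemma}

\begin{proof}
Given words $v_1,\dots,v_k$ of $X$, form $\cdots\#\#v_1\#v_2\#\cdots\#v_k\#\#\cdots$. Each maximal subword without $\#$ has constant sign. Turn it into a block by writing $*$ at the positions $j_k$ and replacing any other star by $1$. The resulting sequence lies in $X$, and each symbol has moved by at most $1$ in the metric $\varrho$.
\end{proof}

\begin{lemma}\label{lem:ex-two}
We have $P(\phi)=\log2q$, and $\phi$ has at least two equilibrium states.
\end{lemma}

\begin{proof}
The second half of a block of length $2^{k+2}$ has no stars and is otherwise arbitrary. So for each sign, $X$ contains the full shift on the $2q$ star-free triples of that sign. The uniform Bernoulli measures on these two full shifts have free energy $\log2q$. It remains to show that $P(\phi)\leq\log2q$.

Give each word $v$ the weight $(2q)^{-|v|}e^{\Phi(v)}$, where $\Phi(v)$ is the sum of $\phi$ along $v$. The marker has weight $1/16$. The blocks of a given positive length, having $r$ stars, have total weight $2\cdot8^{-r}$. So the words $\#w$, with $w$ a block, have total weight
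\[
\frac1{16}\Big(1+2\Big(3+\sum_{r\geq1}2^{r+1}8^{-r}\Big)\Big)=\frac{25}{48}<1.
\]
Hence all finite concatenations of these words together have finite weight. The subwords of blocks that have length $n$ have total weight at most $2(n+1)^{\log_2n+3}=e^{o(n)}$.

Every word of $X$ is either a subword of a block, or has the form $v\,\#w_1\cdots\#w_m\,\#v'$, where $m\geq0$, the $w_i$ are blocks, and $v,v'$ are subwords of blocks. So the words of $X$ of length $n$ have total weight at most $e^{o(n)}$, as required.
\end{proof}

\begin{lemma}\label{lem:ex-exp}
For every $\eps<\Delta$ we have $\Pexp(\phi,\eps)\leq\log q<P(\phi)$.
\end{lemma}

\begin{proof}
If $y\in\Gamma_\eps(x)$, then $x$ and $y$ have the same markers, signs and controls, and the same data wherever neither has a star. Between two markers the controls determine the stars. So $\Gamma_\eps(x)=\{x\}$ if $x$ has infinitely many markers in both directions.

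Let $\nu$ be ergodic with $\nu(\NE(\eps))>0$. By the above, $\nu$-a.e.\ point has no markers. Stars have frequency zero in such points, so $\nu$ is carried by one of the two full shifts, and $\int\phi\,d\nu=0$.

Let $x\in\NE(\eps)$ lie in this full shift, and let $c$ be its control sequence. Some $y\in X$ without markers has the same control sequence and has a star, say at position $i$. For each $R\in\NN$, the word $y_{[i-8R,i+8R]}$ occurs in a block. There $i$ corresponds to some $j_k\geq8R$, and so $2^k>4R$. The interval $[2^k,2^{k+1})$ contains at least $R$ positions on one side of $j_k$. Hence $c_{[i,i+R)}\preceq c_{[j,j+R)}$ holds either for all $j\in(i,i+R]$ or for all $j\in[i-R,i)$. One alternative occurs for infinitely many $R$. Thus
\begin{equation}\label{eq:lex}
c_{[i,\infty)}\preceq c_{[j,\infty)}\quad\text{either for all }j>i\text{ or for all }j<i.
\end{equation}

Let $\omega$ be the distribution of $c_{[0,\infty)}$ under $\nu$. By the ergodic theorem, for $\nu$-a.e.\ $x$ and every $i$, the sets $\{c_{[j,\infty)}:j>i\}$ and $\{c_{[j,\infty)}:j<i\}$ are dense subsets of the support of $\omega$. For such $x$, \eqref{eq:lex} says that $c_{[i,\infty)}$ is the least element of this support. For some $i$ this has positive probability, so $\omega$ has an atom. Being ergodic, $\omega$ is then carried by a periodic orbit. So the control process has zero entropy, and $h_\nu(f)\leq\log q$.
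\end{proof}

\subsection{Examples for homeomorphisms}\label{sec:B-maps}
For (a) and (b), let $\DDD=\GGG$ consist of all orbit segments, with prefixes and suffixes of length zero. Then \ref{III} is trivial. Take $1<\delta<1/\lambda$. For (a), use $q=8$ and $2\lambda\delta<\eps<2$. For (b), use $q=1$ and $\eps=\Delta/2$ with $\Delta$ large, and note that $\lambda\delta<1$. In each case Lemmas \ref{lem:ex-spec}--\ref{lem:ex-exp} show that the modified hypotheses hold and that uniqueness fails.

For (c), let $X$ be the union of two full shifts on disjoint two-letter alphabets, with $\phi=0$ and $d(x,y)=\sup\{2^{-|i|}:x_i\neq y_i\}$ for $x\neq y$. Declare every segment to be a prefix, so that $\GGG=X\times\{0\}$ and \ref{I}, \ref{II} are vacuous. The shift is expansive at scale $\eps=\lambda$. Since $X$ has diameter $1$, the pressure at scale $\eps/\lambda=1$ is $0<\log2$. There are two ergodic measures of maximal entropy.

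\subsection{Examples for flows}
Let $(X,f,\phi)$ be one of these examples, and put $\Delta=1$ in case (c), so that $X$ has diameter $\Delta$. Let $\hat X=(X\times[0,1])/((x,1)\sim(fx,0))$ carry the suspension flow $(\hat f_t)$. Using the isometric embedding $\iota\colon X\to C(X)$ given by $\iota(x)=d(x,\cdot)$, define
\[
J(x,s)=(1-s)\iota(x)+s\,\iota(fx),\qquad\hat\phi(x,s)=(1-s)\phi(x)+s\,\phi(fx).
\]
Invariant measures for $f$ and for the flow correspond bijectively, with equal free energies. So the pressures agree, and $\hat\phi$ has more than one equilibrium state.

Fix a small $\sigma\in(0,1)$, and a metric $d'$ of diameter at most $\sigma$ that induces the topology of $\hat X$. For $\hat x=(x,s)$ and $\hat y=(y,s')$ put
\[
\hat d(\hat x,\hat y)=\max\big\{\|J\hat x-J\hat y\|,\ \sigma^{-1}\operatorname{dist}(s-s',\ZZ),\ d'(\hat x,\hat y)\big\}.
\]
This metric induces the same topology. It has three properties that we need.

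First, $\hat d((x,s),(y,s))\leq\max\{d(x,y),d(fx,fy),\sigma\}$. To glue flow segments $((x_j,s_j),t_j)$, glue the base segments $(x_j,\lceil s_j+t_j\rceil+1)$ and compare points of equal height. In cases (a) and (b), this shows that $\hat X\times\RR^+$ has tail specification at each scale $\delta>1$.

Second, suppose that $\hat d(\hat f_t\hat x,\hat f_t\hat y)\leq\gamma$ for all $t$ in an interval $I$, where $\hat x=(x,s)$. There is $u$ with $|u|\leq\sigma\gamma$ such that $\hat f_u\hat y=(y,s)$ for some $y\in X$. Since $J$ is $\Delta$-Lipschitz along orbits,
\[
d(f^nx,f^ny)\leq\gamma':=\gamma(1+\sigma\Delta)\quad\text{for all integers }n\in s+I.
\]
It follows that $\Pexp(\hat\phi,\gamma)\leq\Pexp(\phi,\gamma')$. Integrals of $\hat\phi$ differ from the corresponding sums of $\phi$ by a bounded amount, so $\hat\phi$ also has the Bowen property on $\hat X\times\RR^+$ at scale $\gamma$ whenever $\gamma'<1$.

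Third, in case (c) the first and last terms in $\hat d$ never exceed $1$, and the middle term is invariant under the flow. So $(t,1)$-separated sets have bounded cardinality, and the pressure at scale $1$ is $0$.

In \S\ref{sec:B-maps} we had $\eps<\Delta$ in all three cases, and $\lambda\delta<1$ in case (b). So for small $\sigma$ the same values of $\delta$ and $\eps$, with the same kinds of decomposition, give counterexamples for flows. This proves Theorem \ref{thm:B}.\qed

\section{Proof of Theorem \ref{thm:maps-sharp}}\label{sec:sharp}

\subsection{The construction}
Let $\Sigma_k\subset\{0,1\}^\ZZ$ be the subshift in which distinct occurrences of $1$ are at least $r_k$ apart, and let $h_k$ be its entropy. Then $0<h_k\leq\log2$, and $h_k$ is as small as we like when $r_k$ is large. Words of $\Sigma_k$ can be concatenated freely after appending $r_k$ zeros. So $\Sigma_k$ has at most $e^{(n+r_k)h_k}\leq e^{r_k+nh_k}$ words of length $n$.

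Put $r_1=1$ and $R_k=r_1+\dots+r_k$, and choose the $r_k$ inductively so that
\[
h_{k+1}\leq\min\{h_k/2,\ e^{-2kR_k}\}.
\]
Let $h=\sum_kh_k\in[\log2,2\log2]$, and let $g_k$ be the least integer with
\begin{equation}\label{eq:gk}
e^{hg_k}\geq2^{k+3}e^{R_k}/h_{k+1}.
\end{equation}
The sequence $g_k$ is non-decreasing. Since $R_k\geq k$ and $\log(1/h_{k+1})\geq2kR_k$, we have $g_k\geq R_k$ and
\begin{equation}\label{eq:asymp}
h\,(g_k+2k)=(1+o(1))\log(1/h_{k+1}).
\end{equation}

Let $X\subset\{-1,0,1\}^\ZZ\times\prod_k\Sigma_k$ consist of the points $(c,y^1,y^2,\dots)$ that obey two rules.
\begin{enumerate}
\item If $c_i=0$, then $y^k_i=0$ for all $k$.
\item If $c_i\neq0$ and $j$ is the first index after $i$ with $c_j\neq c_i$, then $c$ vanishes on $[j,j+g_k)$ for $k=1$, and for every $k$ with $y^k_i=1$.
\end{enumerate}
A violation involves only finitely many coordinates, so $X$ is compact. Let $f$ be the shift. Define the distance between distinct points to be $3^{-k}$, where $k\geq0$ is largest such that their coordinates $c,y^1,\dots,y^k$ agree on $(-k,k)$. Put $\delta_k=\frac65\,3^{-k}$.

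\subsection{Specification and tail entropy}
Given segments $(x_j,n_j)$, take the coordinates $c,y^1,\dots,y^k$ of each $x_j$ on the window $[-k,n_j+k)$. Place these windows in order, with $g_k$ positions between consecutive ones, and set all remaining coordinates to $0$. This includes all $y^l$ with $l>k$. Both rules hold, because each window is followed by $g_k$ zeros. The constraints defining $\Sigma_1,\dots,\Sigma_k$ hold because $g_k\geq R_k$. So $X\times\NN$ has tail specification at scale $\delta_k$ with constant $\tau(\delta_k)=g_k+2k$, and hence it has tail specification at every scale.

Since $2\delta_k<3^{-k+1}$, all points of $\Gamma_{2\delta_k}(x)$ have the same coordinates $c,y^1,\dots,y^k$. Hence
\[
h^*(2\delta_k)\leq\sum_{l>k}h_l\leq2h_{k+1}.
\]
By \eqref{eq:asymp}, $h^*(2\delta_k)e^{b\tau(\delta_k)}\to0$ for every $b<h$.

\subsection{Measures of maximal entropy}
The subsystems $\{c\equiv1\}$ and $\{c\equiv-1\}$ are disjoint copies of $\prod_k\Sigma_k$. Each carries a product measure of entropy $h$. It remains to show that $X$ has entropy at most $h$. Since $X$ is the inverse limit of the subshifts $X_m$ obtained by keeping only $c,y^1,\dots,y^m$, it suffices to show this for each $X_m$.

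Cut a word of $X_m$ just before each position $i$ with $c_{i-1}=0\neq c_i$. In every piece, $c$ consists of a run of one non-zero symbol followed by a run of zeros. Either run may be empty in the first and last pieces. There are at most $2(n+1)e^{R_m+nh}$ possibilities for a first or last piece of length $n$.

Consider any other piece, with runs of lengths $n\geq1$ and $t$. By rule (2), $t\geq g_1$. If $k$ is largest with $g_k\leq t$, then $y^l$ vanishes on the piece for all $l>k$. So there are at most $2e^{R_k+n(h-h_{k+1})}$ such pieces. Give each word $v$ the weight $e^{-h|v|}$. By \eqref{eq:gk} and $h\geq\log2$, the total weight of all these interior pieces is at most
\[
\sum_{k\geq1}\sum_{n\geq1}\sum_{t\geq g_k}2e^{R_k-nh_{k+1}-ht}\leq\sum_{k\geq1}\frac{4e^{R_k-hg_k}}{h_{k+1}}\leq\frac12.
\]
So all their finite concatenations together have weight at most $2$. The total weight of the words of $X_m$ of length $n$ is therefore bounded by a polynomial in $n$. Thus $X_m$ has entropy at most $h$, and Theorem \ref{thm:maps-sharp} follows.\qed

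\end{document}
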